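\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\ow}{{\rm Op}^w}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
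\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\phin}{\phi_{\rm in}}
\newcommand{\phout}{\phi_{\rm out}}

\title{Asymptotic band coupling: a short proof and a corrected error estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using Sobolev norms scaled by the final time, we give a short proof of the validity, to any order, of the multiple-scale expansion of Bal, Cazeaux, Massatt and Quinn for slowly modulated tight-binding Hamiltonians. The proof rests on one propagation lemma and one induction. The error bound stated by these authors contains the power $2m+2p$ of the macroscopic time, where $p$ is the order of the expansion and $m$ the Sobolev index. That bound is false in general, already for a scalar chain in a weak potential. Under the same hypotheses, we prove it with the power $m+3p-1$, which cannot be lowered in $L^2$ when $p\ge2$. We also determine exactly the parameters for which the original bound is true, and prove it for all of them.
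\end{abstract}

\section{Introduction}\label{sec:intro}

A wave packet in a slowly modulated lattice is described, to leading order, by an envelope solving a continuum equation. Correctors to this envelope improve the accuracy of the description, but they grow in time. Their rate of growth decides for how long the resulting expansion can be trusted.

Rigorous envelope approximations include the effective mass theorems of \cite{AP} and the Dirac dynamics in honeycomb structures of \cite{FW}; see \cite{PST} for effective Hamiltonians on isolated Bloch bands. Tight-binding models whose bands all meet at one point were treated in \cite{BCMQ0}. In \cite{BCMQ}, Bal, Cazeaux, Massatt and Quinn allow several groups of bands, called sectors, and construct an approximation $\psi_\delta$ of any order $p$ to the exact solution $\varphi_\delta$. Their main result \cite[Theorem 2.5]{BCMQ} asserts that
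\begin{equation}\label{eq:original}
\norm{(\psi_\delta-\varphi_\delta)(t)}_{H^m}\le C\delta^p(1+\delta^\mu t)\bigl(1+(\delta t)^{2m+2p}\bigr),\qquad t\ge0,\quad 0<\delta\le\delta_0 .
\end{equation}
Here $\delta$ is the ratio of scales, and $0<\mu\le1$ measures the remainder in the expansion of the symbol.

The purpose of this paper is to simplify the proof of that result. The statement itself has to be changed, because \emph{\eqref{eq:original} is false in general}. Section \ref{sec:scalar} gives an explicit counterexample with $p=2$, $m=0$, $\mu=1$. Our main result, Theorem \ref{thm:main}, keeps the hypotheses and the function $\psi_\delta$ of \cite{BCMQ}, and replaces the exponent $2m+2p$ by $m+3p-1$. Our contributions are the following.

\medskip

First, we shorten the argument. The proof in \cite{BCMQ} uses three evolution lemmas, two of them proved by induction on the Sobolev index. It then runs separate inductions for the initial values of the correctors, for the elliptic sectors, and for the bounded sectors. We instead fix the final time and build the growth of frequencies into the norm. Every propagator in the problem is then uniformly bounded (Lemma \ref{lem:flow}), and the size of an amplitude and of all its derivatives is recorded by a single number. One induction of a few lines handles all sectors and all initial values together (Lemma \ref{lem:amplitudes}). No result of \cite{BCMQ0,BCMQ} is used. The only outside results are the two standard facts of the Weyl calculus in Appendix \ref{sec:pdo}.

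\medskip

Second, we identify the correct time scale. A bounded sector whose leading symbol depends on position exerts a force on the wave packet. The small parameter of the expansion is then $\delta(\delta t)^3$, and the expansion can break down at $t\sim\delta^{-4/3}$, earlier than the scale $\delta^{-3/2}$ of \cite[Corollary 2.7]{BCMQ}. When no such sector is present, our proof gives the exponent $m+p-1$. This covers the coupled chains and the Kekul\'e model of \cite{BCMQ}, and contains \cite[Proposition 2.6]{BCMQ}.

\medskip

Third, we determine when \eqref{eq:original} holds as stated. By Theorem \ref{thm:range}, it holds for all admissible models if and only if $p\le m+3$ and $p+3\mu\le 2m+4$. The orders $p\le m+1$ are immediate from Theorem \ref{thm:main}. The two borderline orders $p=m+2$ and $p=m+3$ need a further argument, given in Appendix \ref{sec:border}, which plays no part in the proof of Theorem \ref{thm:main}.

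\medskip

Several ingredients are borrowed. The ansatz, the cancellations in its residual, and the strategy of propagating that residual come from \cite{BCMQ}. Conservation of graph norms on elliptic sectors is used as in \cite{BCMQ0,BCMQ}. Polynomial growth of Sobolev norms under commutator bounds is well known \cite{N,MR}, and norms with a parameter are standard in semiclassical analysis \cite{Z}. The cubic growth in our examples is that of the phase in the Avron--Herbst formula for a constant electric field \cite{AH}. Appendix \ref{sec:border} combines the perturbation theory of spectral projections \cite{K} with a frequency cutoff like that of \cite[Section 2.3]{BCMQ}.

\paragraph{Notation.} We keep the notation of \cite{BCMQ}, so that $T=\delta t$, $X=\delta x$, $D=-i\partial$ and $\aver{\zeta}=(1+|\zeta|^2)^{1/2}$. For $k,s\in\N_0$ and $\rho>0$, we set
\[
\norm{f}_{H^k}:=\sum_{|\alpha|\le k}\norm{\partial^\alpha f}_{L^2},\qquad
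\norm{f}_{s,\rho}:=\sum_{k=0}^s\rho^{-k}\norm{f}_{H^k},\qquad H^\infty:=\bigcap_k H^k .
\]
Constants may depend on the model, the initial profile, $p$, $\delta_0$ and the number of derivatives involved. They are independent of $\delta$, $\rho$ and time. Symbol estimates are always uniform in $\delta$.

\section{Error estimates for tight-binding Hamiltonians}\label{sec:tb}

Let $K\in\R^d$, $p\in\N$, $0<\mu\le1$ and $\delta_0>0$ be given. Our hypotheses are those of \cite[Assumption 2.1]{BCMQ}, with the symbol classes recalled in Appendix \ref{sec:pdo}.

\begin{assumption}\label{ass}
For $0<\delta\le\delta_0$, the Hermitian $N\times N$ symbol $a(X,\xi;\delta)\in S(1)$ satisfies
\begin{equation}\label{eq:symbol}
a(X,K+\delta\zeta;\delta)=a^0+\sum_{n=0}^{p-1}\delta^{n+1}b_n(X,\zeta;\delta)+\delta^{p+\mu}b_p(X,\zeta;\delta),
\end{equation}
with Hermitian $b_n\in S(\aver{\zeta}^{n+1})$. The matrix $a^0=\sum_{\ell=1}^LE_\ell P_\ell$ is constant and Hermitian, with distinct eigenvalues $E_\ell$ and spectral projections $P_\ell$. Each \emph{sector} $\Ran P_\ell$ is of one of two types, according to the symbol $b_{0\ell}:=P_\ell b_0P_\ell$:
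\begin{enumerate}
\item \emph{bounded}: $b_{0\ell}\in S(1)$;
\item \emph{elliptic}: $b_{0\ell}\in S^1$ and, for some $c>0$ and all $(X,\zeta;\delta)$,
\begin{equation}\label{eq:elliptic}
\bigl|\det\bigl(b_{0\ell}+(I-P_\ell)\aver{\zeta}\bigr)\bigr|^{1/N}\ge c\aver{\zeta}-c^{-1}.
\end{equation}
\end{enumerate}
\end{assumption}

Write $\bH_n:=\ow b_n$, $\bH_{0\ell}:=\ow b_{0\ell}$ and $H_\delta:=\ow\bigl(a(\delta x,\xi;\delta)\bigr)$. Let $\cU f(x):=e^{iK\cdot x}\delta^{d/2}f(\delta x)$, a unitary map on $L^2$. Given $\phi_0\in H^\infty(\R^d;\C^N)$, the exact solution is
\[
\varphi_\delta(t):=e^{-itH_\delta}\,\cU\phi_0 .
\]
A change of variables in the Weyl integral gives $H_\delta\,\cU=\cU\tilde H$, where $\tilde H$ is the quantization in $(X,\zeta)$ of the symbol \eqref{eq:symbol}. That symbol belongs to $S(1)$ because $a$ does.

\subsection{Wave packet expansion and approximation error}

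We recall the construction of \cite{BCMQ}. Let $a_\ell^\sharp:=\sum_{\ell'\ne\ell}(E_{\ell'}-E_\ell)^{-1}P_{\ell'}$. The amplitudes $\phi^j_\ell=\phin^{j,\ell}+\phout^{j,\ell}$ are functions of $(T,X)$, with $\phin^{0,\ell}:=e^{-iT\bH_{0\ell}}P_\ell\phi_0$ and $\phout^{0,\ell}:=0$. For $1\le j\le p$,
\begin{equation}\label{eq:out}
\phout^{j,\ell}:=-a^\sharp_\ell F^j_\ell,\qquad F^j_\ell:=D_T\phi^{j-1}_\ell+\sum_{n=0}^{j-1}\bH_n\phi^{j-1-n}_\ell .
\end{equation}
For $1\le j\le p-1$,
\begin{equation}\label{eq:in}
(D_T+\bH_{0\ell})\phin^{j,\ell}=-P_\ell\Bigl(\bH_0\phout^{j,\ell}+\sum_{n=1}^j\bH_n\phi^{j-n}_\ell\Bigr),\qquad
\phin^{j,\ell}(0)=-P_\ell\sum_{\ell'=1}^L\phout^{j,\ell'}(0),
\end{equation}
while $\phin^{p,\ell}:=0$. By Lemma \ref{lem:flow}, these functions are well defined and lie in $C^\infty([0,\infty);H^\infty)$. They satisfy $P_\ell\phi^j_\ell=\phin^{j,\ell}$. The approximate solution is
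\begin{equation}\label{eq:ansatz}
\psi_\delta(t):=\cU\Psi(t),\qquad \Psi(t):=\sum_{\ell=1}^Le^{-iE_\ell t}\phi_\ell(\delta t),\qquad \phi_\ell:=\sum_{j=0}^p\delta^j\phi^j_\ell .
\end{equation}

Call a sector \emph{driven} if it is bounded and $b_{0\ell}$ depends on $X$ for some $\delta$. To a final time $t\ge0$ we attach a macroscopic time $\tau$, a frequency scale $\lambda$ and an expansion parameter $\eps$:
\begin{equation}\label{eq:scales}
\tau:=1+\delta t,\qquad
\lambda:=\begin{cases}\tau&\text{if some sector is driven},\\ 1&\text{otherwise},\end{cases}\qquad
\eps:=\delta\lambda^2\tau .
\end{equation}

\begin{definition}\label{def:size}
For a function $f=f(T,X;\delta)$ and a number $A=A(\delta,t)>0$, we write $f\prec A$ if
\[
\sup_{0\le T\le\tau}\norm{D_T^kf(T)}_{H^s}\le C_{k,s}\,\lambda^{k+s}A\qquad\text{for all }k,s\in\N_0 ,
\]
uniformly in the values of $(\delta,t)$ under consideration. In particular, $\norm{f(T)}_{s,\lambda}\le C_sA$ on $[0,\tau]$.
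\end{definition}

We can now state the corrected estimate.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $m\in\N_0$. For all $t\ge0$ and $0<\delta\le\delta_0$,
\begin{equation}\label{eq:main}
\norm{(\psi_\delta-\varphi_\delta)(t)}_{H^m}\le C\tau^m\bigl(\eps^p+\delta^{p+\mu}\lambda^{p+1}t\bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:main2}
\norm{(\psi_\delta-\varphi_\delta)(t)}_{H^m}\le C\delta^p(1+\delta^\mu t)\bigl(1+(\delta t)^{\nu}\bigr),
\end{equation}
with $\nu=m+3p-1$ in general, and with $\nu=m+p-1$ if no sector is driven.
\end{theorem}

\begin{proof}
Since $\partial_x\cU=\cU(iK+\delta\partial_X)$, we have
\begin{equation}\label{eq:U}
\norm{\cU f}_{H^m}\le C\norm{f}_{m,1/\delta}\le C\tau^m\norm{f}_{m,\tau/\delta}.
\end{equation}
Apply Lemma \ref{lem:flow}(i) to $\tilde H$ with $\rho=\tau/\delta$. As $\rho\ge t$ and $\rho\ge\lambda/\delta_0$, we obtain
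\begin{equation}\label{eq:stability}
\norm{\cU e^{-it'\tilde H}f}_{H^m}\le C\tau^m\norm{f}_{m,\lambda},\qquad 0\le t'\le t .
\end{equation}
Lemma \ref{lem:amplitudes} gives $\delta^j\phi^j_\ell\prec\eps^j$. If $\eps\ge1$, then \eqref{eq:stability} bounds each of $\psi_\delta(t)$ and $\varphi_\delta(t)$ in $H^m$ by $C\tau^m\eps^p$, and \eqref{eq:main} follows.

Now let $\eps\le1$. The initial conditions in \eqref{eq:in} give $\sum_\ell\phi^j_\ell(0)=0$ for $1\le j\le p-1$, so that $\Psi(0)-\phi_0=\delta^p\sum_\ell\phi^p_\ell(0)$. With $r_\ell:=(\delta D_T+\tilde H-E_\ell)\phi_\ell$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
(\psi_\delta-\varphi_\delta)(t)=\sum_{\ell=1}^L\cU\Bigl(e^{-it\tilde H}\delta^p\phi^p_\ell(0)+i\int_0^te^{-i(t-t')\tilde H}e^{-iE_\ell t'}r_\ell(\delta t')\,dt'\Bigr).
\end{equation}
Here $\delta^p\phi^p_\ell\prec\eps^p$, and $r_\ell\prec\delta\tau^{-1}\eps^p+\delta^{p+\mu}\lambda^{p+1}$ by Proposition \ref{prop:residual}. Since $\delta t\le\tau$, the bound \eqref{eq:stability} yields \eqref{eq:main}.

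Finally, \eqref{eq:main2} follows from \eqref{eq:main} because $\tau\le C(1+\delta^\mu t)$ and $p+1\le3p-1$.
\end{proof}

\begin{corollary}\label{cor:time}
Let $\kappa:=4/3$ if some sector is driven, and $\kappa:=2$ otherwise. Fix $m\in\N_0$ and $0<\theta<1/3$, and let Assumption \ref{ass} hold with $p>(m+3)/\theta$. Then $\norm{(\psi_\delta-\varphi_\delta)(t)}_{H^m}\to0$ as $\delta\to0$, uniformly for $0\le t\le\delta^{-\kappa+\theta}$.
\end{corollary}

\begin{proof}
For these times and $\delta\le1$, we have $\delta\lambda\le\eps\le C\delta^\theta$, $\lambda\le\tau\le2/\delta$ and $t\le\delta^{-2}$. The right-hand side of \eqref{eq:main} is therefore $O(\delta^{p\theta-m-3})$.
\end{proof}

\subsection{Range of validity of the original estimate}

Theorem \ref{thm:main} contains \eqref{eq:original} when $p\le m+1$. For arbitrary $p$ and $m$, it contains \eqref{eq:original} when no sector is driven, and also when $\delta t$ is restricted to a bounded interval. The following result settles all values of the parameters.

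\begin{theorem}\label{thm:range}
Fix $p\in\N$, $m\in\N_0$ and $0<\mu\le1$. The estimate \eqref{eq:original} holds for every model satisfying Assumption \ref{ass} and every $\phi_0\in H^\infty$ if and only if
\begin{equation}\label{eq:range}
p\le m+3\qquad\text{and}\qquad p+3\mu\le2m+4 .
\end{equation}
\end{theorem}

\begin{proof}
If $p\le m+1$, then \eqref{eq:range} is automatic and \eqref{eq:original} follows from \eqref{eq:main2}. If $p\ge m+2$, the conditions \eqref{eq:range} are necessary by Proposition \ref{prop:lower} and sufficient by Proposition \ref{prop:border}.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples, $d=1$, $K=0$ and $\delta_0=1$. We fix a real $V\in C_c^\infty(\R)$ with $V(X)=-X$ on $[-1,1]$, and a function $g\in C_c^\infty((-1,1))$ with $\norm{g}_{L^2}=1$. If $h$ is a trigonometric polynomial and $h_p$ its Taylor polynomial of degree $p$ at $0$, then $\delta^{-p-\mu}(h-h_p)(\delta\zeta)$ lies in $S(\aver{\zeta}^{p+1})$ by Taylor's theorem. Both models therefore satisfy Assumption \ref{ass} for every $p$ and $\mu$, and all their sectors are bounded.

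\subsection{A scalar chain in a weak potential}\label{sec:scalar}

Let $a=2-2\cos\xi+\delta V(X)$, that is,
\[
H_\delta f(x)=2f(x)-f(x+1)-f(x-1)+\delta V(\delta x)f(x).
\]
Take $\phi_0=g$, $p=2$, $m=0$ and $\mu=1$. There is one sector, with $E_1=0$, $a_1^\sharp=0$, $b_0=V$ and $b_1=\zeta^2$. Solving \eqref{eq:out}--\eqref{eq:in} gives
\begin{equation}\label{eq:scalar}
\phi^0_1=e^{iTX}g,\qquad \phi^1_1=-ie^{iTX}\Bigl(\frac{T^3}{3}\,g+T^2D_Xg+TD_X^2g\Bigr),\qquad\phi^2_1=0 .
\end{equation}
At the time $T=\delta t=(3/\delta)^{1/3}$, the function $e^{-iTX}\phi_1$ tends to $(1-i)g$ in $L^2$ as $\delta\to0$. Hence $\norm{\psi_\delta(t)}_{L^2}\to\sqrt2$, whereas $\norm{\varphi_\delta(t)}_{L^2}=1$. The error is thus at least $\sqrt2-1-o(1)$. The right-hand side of \eqref{eq:original} is $C\delta^2(1+T)(1+T^4)=O(\delta^{1/3})$, so \eqref{eq:original} fails.

\begin{remark}[Origin of the discrepancy]
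On bounded sectors, the proof of \cite[Lemma C.2]{BCMQ} treats $\bH_n$ as bounded on a fixed Sobolev space. In fact $\bH_n$ loses $n+1$ derivatives, and on a driven sector each derivative costs a power of $T$. That lemma would give $\norm{\phi^1_1(T)}_{L^2}\le C(1+T)$, in conflict with \eqref{eq:scalar}.
\end{remark}

\subsection{A chain with two bands}

To obtain lower bounds at every order, we take
\begin{equation}\label{eq:twoband}
a=\begin{pmatrix}\delta V(X)&\sin\xi\\ \sin\xi&-1\end{pmatrix},\qquad \phi_0=\begin{pmatrix}g\\0\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:lower}
Let $p\ge2$. If the model \eqref{eq:twoband} satisfies \eqref{eq:main2} with some exponent $\nu\ge0$, then
\[
\nu\ge3p+3\mu-4\qquad\text{and}\qquad\nu\ge m+3p-3 .
\]
In particular, \eqref{eq:original} implies \eqref{eq:range}, and the exponent $3p-1$ of Theorem \ref{thm:main} is optimal for $m=0$, $\mu=1$.
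\end{proposition}

\begin{proof}
Here $E_1=0$, $E_2=-1$, $P_1=\diag(1,0)$, $a_1^\sharp=-P_2$, $b_{01}=VP_1$ and $b_{02}=0$. The operators $\bH_n$ with $n<p$ are differential operators independent of $\delta$, and both sector propagators are multiplication operators. All the $\phi^j_\ell$ are therefore independent of $\delta$ and supported in $\supp g$. In the second sector, $\phi^0_2=0$ and $\phi^j_2$ is a polynomial in $T$ of degree at most $j$.

In the first sector, write $\phi^j_1=e^{iTX}(u_j,v_j)$ and $\sin\xi=\sum_{n\ge0}\beta_n\xi^{n+1}$, where $\beta_0=1$. Then $u_0=g$, $v_0=0$, $u_p=0$, and \eqref{eq:out}--\eqref{eq:in} become
\[
v_j=(D_T+X)v_{j-1}+\sum_{n=0}^{j-1}\beta_n(D_X+T)^{n+1}u_{j-1-n},\qquad
\partial_Tu_j=-i\sum_{n=0}^{j-1}\beta_n(D_X+T)^{n+1}v_{j-n}.
\]
By induction, $u_j$ and $v_j$ are polynomials in $T$ with coefficients in $C_c^\infty$, and only the terms $n=0$ contribute to their top degree. With $c_j:=(-i/3)^j/j!$, their leading terms are
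\[
u_j=c_jT^{3j}g+\cdots\quad(0\le j\le p-1),\qquad v_j=c_{j-1}T^{3j-2}g+\cdots\quad(1\le j\le p).
\]

First let $\delta\to0$ with $T=\delta t=M\delta^{-1/3}$. Then $\norm{\psi_\delta(t)}_{L^2}\to|\sum_{j<p}c_jM^{3j}|$. Since $p\ge2$, we may fix $M$ so that this limit exceeds $2$. The error is then at least $1$ for small $\delta$, while the right-hand side of \eqref{eq:main2} is $O(\delta^{p+\mu-1-(\nu+1)/3})$. This forces $\nu\ge3p+3\mu-4$.

Next fix $\delta$ and let $t\to\infty$. The term $\delta^pe^{iTX}v_p$ dominates, and $\norm{\partial_x^m\psi_\delta(t)}_{L^2}\ge c_\delta\, t^{m+3p-2}$ for large $t$, with $c_\delta>0$. By \eqref{eq:stability}, $\norm{\varphi_\delta(t)}_{H^m}=O(t^m)$. Hence $\nu+1\ge m+3p-2$.
\end{proof}

The first limit also shows that the exponent $4/3$ in Corollary \ref{cor:time} cannot be increased.

\appendix

\section{Pseudodifferential operators}\label{sec:pdo}

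The Weyl quantization of a matrix-valued symbol $b$ is
\[
(\ow b)f(X)=(2\pi)^{-d}\int_{\R^{2d}}e^{i(X-Y)\cdot\zeta}\,b\Bigl(\frac{X+Y}2,\zeta\Bigr)f(Y)\,dY\,d\zeta .
\]
We write $b\in S(\aver{\zeta}^n)$ if $|\partial_X^\alpha\partial_\zeta^\beta b|\le C_{\alpha\beta}\aver{\zeta}^n$ for all $\alpha,\beta$. We write $b\in S^n$ if the same holds with $\aver{\zeta}^{n-|\beta|}$ on the right. The corresponding operators act on tempered distributions, are formally self-adjoint when $b$ is Hermitian, and satisfy $[\partial_X,\ow b]=\ow(\partial_Xb)$. We use two standard facts; see \cite{CV} and \cite[Sections 18.5 and 18.6]{H}.
\begin{itemize}
\item[(A1)] If $b\in S(\aver{\zeta}^n)$, then $\ow b:H^{k+n}\to H^k$ is bounded for every $k$. Its norm is controlled by finitely many of the constants $C_{\alpha\beta}$.
\item[(A2)] If $q\in S^{-1}$ and $b\in S^1$, then $\ow(q)\ow(b)-\ow(qb)$ has a symbol in $S^{-1}$. Each constant of that symbol is controlled by finitely many constants of $q$ and $b$.
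\end{itemize}

\section{A propagation estimate for the Schr\"odinger equation}\label{sec:flow}

\begin{lemma}\label{lem:flow}
Let $s\in\N_0$, $\rho>0$ and $T\ge0$.
\begin{enumerate}
\item[(i)] If $B=\ow b$ with $b\in S(1)$ Hermitian, then $\norm{e^{-iTB}f}_{s,\rho}\le e^{CT/\rho}\norm{f}_{s,\rho}$. One may take $C=0$ if $b$ is independent of $X$.
\item[(ii)] If the sector $\ell$ is elliptic, then $B=\bH_{0\ell}$ is self-adjoint on $L^2(\R^d;\Ran P_\ell)$ with domain $H^1$, and $\norm{e^{-iTB}f}_{s,\rho}\le C\norm{f}_{s,\rho}$.
\end{enumerate}
In both cases, $e^{-iTB}$ is a strongly continuous group on every $H^k$.
\end{lemma}

\begin{proof}
(i) By (A1), $B$ is bounded on every $H^k$ and self-adjoint on $L^2$. For $u=e^{-iTB}f$, the Leibniz rule gives
\[
(D_T+B)\partial^\alpha u=-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\ow(\partial_X^\beta b)\,\partial^{\alpha-\beta}u .
\]
By Duhamel's formula in $L^2$ and (A1),
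\[
\norm{u(T)}_{H^k}\le\norm{f}_{H^k}+C\int_0^T\norm{u(T')}_{H^{k-1}}\,dT',
\]
where the integral is absent if $k=0$ or if $b$ is independent of $X$. Multiplying by $\rho^{-k}$ and summing over $k\le s$, we get $\norm{u(T)}_{s,\rho}\le\norm{f}_{s,\rho}+C\rho^{-1}\int_0^T\norm{u(T')}_{s,\rho}\,dT'$. Gronwall's inequality gives the claim.

(ii) Let $b$ be the restriction of $b_{0\ell}$ to $\Ran P_\ell$, a space of dimension $N_\ell$. The determinant in \eqref{eq:elliptic} equals $\aver{\zeta}^{N-N_\ell}\det b$, so $|\det b|\ge c'\aver{\zeta}^{N_\ell}$ for large $\zeta$. The eigenvalues of $b$ are $O(\aver{\zeta})$, so each has modulus at least $c''\aver{\zeta}$ for large $\zeta$. As they are real, $q:=(b+i)^{-1}$ is defined everywhere and $|q|\le C\aver{\zeta}^{-1}$. Repeated use of $\partial q=-q(\partial b)q$ shows that $q\in S^{-1}$.

By (A2), $I=\ow(q)(B+i)+R$, where $R$ has a symbol in $S^{-1}$. Hence, by (A1),
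\begin{equation}\label{eq:regularity}
u,\,Bu\in H^k\quad\Longrightarrow\quad u\in H^{k+1},\qquad\norm{u}_{H^{k+1}}\le C\bigl(\norm{Bu}_{H^k}+\norm{u}_{H^k}\bigr).
\end{equation}
For $k=0$, this shows that the adjoint of the symmetric operator $B|_{H^1}$ has domain $H^1$. Thus $B$ is self-adjoint. Iterating \eqref{eq:regularity} and using (A1), we see that $H^k$ is the domain of $B^k$, and that its norm is equivalent to $\sum_{j\le k}\norm{B^ju}_{L^2}$, uniformly in $\delta$. The group $e^{-iTB}$ is isometric and strongly continuous for the latter norm. Therefore $\norm{e^{-iTB}f}_{H^k}\le C\norm{f}_{H^k}$, and it remains to sum over $k\le s$ with the weights $\rho^{-k}$.
\end{proof}

\section{Bounds on the residual and the amplitudes}\label{sec:residual}

This appendix completes the proof of Theorem \ref{thm:main}. Set $\gamma:=\lambda^2\tau$, so that $1\le\lambda\le\gamma$ and $\eps=\delta\gamma$. The relation $\prec$ is preserved by finite sums and by constant matrices. By Definition \ref{def:size} and (A1),
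\begin{equation}\label{eq:rule1}
f\prec A\quad\Longrightarrow\quad D_Tf\prec\lambda A\quad\text{and}\quad\bH_nf\prec\lambda^{n+1}A .
\end{equation}
Next, let $(D_T+\bH_{0\ell})u=f$ and $u(0)=h(0)$, where all three functions take values in $\Ran P_\ell$. Then
\begin{equation}\label{eq:rule2}
f\prec A\quad\text{and}\quad h\prec\tau A\quad\Longrightarrow\quad u\prec\tau A .
\end{equation}
Indeed, by Lemma \ref{lem:flow} and the choice of $\lambda$, the operator $e^{-iT\bH_{0\ell}}$ is uniformly bounded for $\norm{\cdot}_{s,\lambda}$ when $0\le T\le\tau$. Duhamel's formula then gives $\norm{u(T)}_{H^s}\le C\lambda^s\tau A$. The bounds on the time derivatives follow successively from $D_T^{k+1}u=D_T^kf-\bH_{0\ell}D_T^ku$.

\begin{proposition}\label{prop:residual}
If $\eps\le1$, then $r_\ell=(\delta D_T+\tilde H-E_\ell)\phi_\ell$ satisfies $r_\ell\prec\delta\tau^{-1}\eps^p+\delta^{p+\mu}\lambda^{p+1}$.
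\end{proposition}

\begin{proof}
Insert \eqref{eq:symbol} and \eqref{eq:ansatz}, and collect the explicit powers of $\delta$. The coefficient of $\delta^0$ is $(a^0-E_\ell)\phi^0_\ell=0$. For $1\le j\le p$, the coefficient of $\delta^j$ is $(a^0-E_\ell)\phout^{j,\ell}+F^j_\ell$, which equals $P_\ell F^j_\ell$ by \eqref{eq:out}. It vanishes, because $P_\ell F^j_\ell=0$ is the evolution equation for $\phin^{j-1,\ell}$. What remains is
\[
r_\ell=\delta^{p+1}(D_T+\bH_0)\phout^{p,\ell}+\sum_{\substack{1\le n\le p-1,\ j\le p\\ n+j\ge p}}\delta^{n+j+1}\bH_n\phi^j_\ell+\delta^{p+\mu}\bH_p\phi_\ell .
\]
We apply \eqref{eq:rule1} and Lemma \ref{lem:amplitudes} below. The first term is $\prec\delta^{p+1}\lambda^2\gamma^{p-1}=\delta\tau^{-1}\eps^p$. For $n\ge1$ we have $\lambda^{n+1}\le\gamma^n/\tau$, so each term of the sum is $\prec\delta\tau^{-1}\eps^{n+j}\le\delta\tau^{-1}\eps^p$. Finally $\phi_\ell\prec1$, so the last term is $\prec\delta^{p+\mu}\lambda^{p+1}$.
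\end{proof}

\begin{lemma}\label{lem:amplitudes}
For all $\ell$ and $0\le j\le p$, we have $\phi^j_\ell\prec\gamma^j$ and $\phout^{j,\ell}\prec\lambda\gamma^{j-1}$, with no restriction on $\eps$.
\end{lemma}

\begin{proof}
For $j=0$, use \eqref{eq:rule2} with $f=0$, $h=P_\ell\phi_0$ and $A=1/\tau$. Let $j\ge1$, and assume the claim at all lower orders and in all sectors. By \eqref{eq:rule1} and $\lambda\le\gamma$, every term of $F^j_\ell$ is $\prec\lambda\gamma^{j-1}$. Hence $\phout^{j,\ell}\prec\lambda\gamma^{j-1}\le\gamma^j$ for every $\ell$, which finishes the proof if $j=p$. If $j<p$, then \eqref{eq:rule1} shows in the same way that every term of the source in \eqref{eq:in} is $\prec\lambda^2\gamma^{j-1}$. Now \eqref{eq:rule2}, with $h=-P_\ell\sum_{\ell'}\phout^{j,\ell'}$, gives $\phin^{j,\ell}\prec\tau\lambda^2\gamma^{j-1}=\gamma^j$.
\end{proof}

\section{Validity of the original estimate at the borderline orders}\label{sec:border}

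This appendix is needed only for the cases $p=m+2$ and $p=m+3$ of Theorem \ref{thm:range}. Its main step, Lemma \ref{lem:noloss}, removes the factor $\tau^m$ from \eqref{eq:stability} for $\tau\le\delta^{-2/5}$.

\begin{proposition}\label{prop:border}
If Assumption \ref{ass} and \eqref{eq:range} hold and $p\ge m+2$, then \eqref{eq:original} holds.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, we may assume that some sector is driven and that $\delta t\ge1$. Then $\lambda=\tau$ and $\eps=\delta\tau^3$, and it suffices to bound the error by $C\Theta$, where
\[
\Theta:=\delta^{p+\mu-1}\tau^{2m+2p+1}=\eps^{p-1}\delta^\mu\tau^{2m+4-p}.
\]
The conditions \eqref{eq:range} say that $2m+4-p\ge\max(3\mu,m+1)$. Therefore
\begin{equation}\label{eq:Theta}
\Theta\ge\eps^{p-1+\mu},\qquad\Theta\ge c\,\eps^{p-1}(\delta\tau)^{m+1}.
\end{equation}
Note also that either $m=0$ or $p\ge3$.

Suppose $\eps\le1$, so that $\tau\le\delta^{-1/3}\le\delta^{-2/5}$. Then \eqref{eq:main} holds without the factor $\tau^m$. This is trivial if $m=0$, and otherwise follows by applying Lemma \ref{lem:noloss} to \eqref{eq:duhamel}. The error is thus at most $C(\eps^p+\delta^{p+\mu-1}\tau^{p+2})\le C\Theta$.

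Suppose $\eps\ge1$. Lemma \ref{lem:amplitudes} and $\phin^{p,\ell}=0$ give $\phi_\ell\prec\eps^{p-1}(1+\delta\tau)$. By the first inequality in \eqref{eq:U} and by \eqref{eq:Theta},
\[
\norm{\psi_\delta(t)}_{H^m}\le C\eps^{p-1}(1+\delta\tau)^{m+1}\le C\Theta .
\]
If $m=0$ or $\tau\le\delta^{-2/5}$, then $\norm{\varphi_\delta(t)}_{H^m}\le C\le C\Theta$, by unitarity or by Lemma \ref{lem:noloss}. Otherwise $p\le m+3\le2m+2$, and so $\tau^{m+2p+1}\ge\tau^{5p/2}\ge\delta^{-p}$. In that case \eqref{eq:stability} gives $\norm{\varphi_\delta(t)}_{H^m}\le C\tau^m\le C\Theta$.
\end{proof}

\begin{lemma}\label{lem:noloss}
Let Assumption \ref{ass} hold with $p\ge3$, and let $m\in\N_0$. There is an $s\in\N$ such that, whenever $\tau\le\delta^{-2/5}$,
\[
\norm{\cU e^{-it'\tilde H}f}_{H^m}\le C\norm{f}_{s,\tau},\qquad 0\le t'\le t .
\]
\end{lemma}

\begin{proof}
Set $n:=8m+18$ and $s:=m+n+1$. We may assume that $\delta$ is small, since otherwise $\tau$ is bounded and \eqref{eq:stability} applies.

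Let $\cA$ consist of the bounded operators $A$ on $L^2$ whose iterated commutators $\ad^\alpha A$ with $\partial_{X_1},\dots,\partial_{X_d}$ are bounded for $|\alpha|\le s$. With the norm $\sum_{|\alpha|\le s}\norm{\ad^\alpha A}/\alpha!$, this is a Banach algebra on which taking adjoints is isometric. Its elements act boundedly on $H^k$ for $k\le s$. Below, $O(\cdot)$ refers to the norm of $\cA$.

\emph{Step 1: truncation.} Let $\chi:=\chi_0(\delta^{1/2}D_X)$, where $\chi_0\in C_c^\infty$ is real and equals one near the origin. Put $Y:=\chi(\tilde H-a^0)\chi$. By (A1), $\chi\bH_j\chi=O(\delta^{-(j+1)/2})$. Since $p\ge3$, the expansion \eqref{eq:symbol} gives
\[
Y=\delta\chi\bH_0\chi+O(\delta)=O(\delta^{1/2}).
\]

\emph{Step 2: block diagonalization.} Integrate the Neumann series of $(z-a^0-Y)^{-1}$ over fixed small circles around the $E_\ell$. The resulting spectral projections $Q_\ell$ of $a^0+Y$ are orthogonal, sum to $I$, and satisfy $Q_\ell=P_\ell+O(\delta^{1/2})$. Let $Z:=\sum_\ell Q_\ell P_\ell=I+O(\delta^{1/2})$. Then $Q_\ell Z=ZP_\ell$, and $Z^*Z=\sum_\ell P_\ell Q_\ell P_\ell$ commutes with every $P_\ell$. Hence $W:=Z(Z^*Z)^{-1/2}$ is unitary and $Q_\ell W=WP_\ell$. The binomial series gives $W=I+O(\delta^{1/2})$.

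It follows that $W^*(a^0+Y)W$ commutes with every $P_\ell$. Since $(a^0-E_\ell)P_\ell=0$,
\begin{align*}
P_\ell W^*(a^0-E_\ell+Y)WP_\ell&=P_\ell(W-I)^*(a^0-E_\ell)(W-I)P_\ell+P_\ell W^*YWP_\ell\\
&=\delta\,(\chi\bH_{0\ell}\chi+G_\ell),
\end{align*}
where $G_\ell=P_\ell G_\ell P_\ell$ is self-adjoint and $O(1)$. Define
\[
H':=W\Bigl(a^0+\delta\sum_\ell(\bH_{0\ell}+G_\ell)\Bigr)W^*,\qquad v(t'):=e^{-it'H'}f .
\]
The proof of Lemma \ref{lem:flow} applies, up to order $s$, to $B=\bH_{0\ell}+G_\ell$. Indeed, part (i) uses only that $B$ is self-adjoint and $O(1)$. In part (ii), the property \eqref{eq:regularity} survives the addition of an operator bounded on $H^k$. Taking $\rho=\tau$, we obtain
\begin{equation}\label{eq:v}
\norm{v(t')}_{s,\tau}\le C\norm{f}_{s,\tau},\qquad 0\le t'\le t .
\end{equation}

\emph{Step 3: comparison.} With $A_0:=\tilde H-a^0$, Step 2 gives
\[
\tilde H-H'=(A_0-\chi A_0\chi)-\delta\,W\sum_\ell(\bH_{0\ell}-\chi\bH_{0\ell}\chi)W^* .
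\]
For any operator $A$ we have $A-\chi A\chi=(1-\chi)A+\chi A(1-\chi)$. The operators $A_0$ and $\bH_{0\ell}$ lose at most one derivative, and $1-\chi:H^{k+n}\to H^k$ has norm at most $C\delta^{n/2}$. Hence $\tilde H-H':H^s\to H^m$ has norm at most $C\delta^{n/2}$. By Duhamel's formula, \eqref{eq:stability} and \eqref{eq:v},
\[
\norm{\cU\bigl(e^{-it'\tilde H}f-v(t')\bigr)}_{H^m}\le C\tau^m\,\frac\tau\delta\,\delta^{n/2}\tau^s\norm{f}_{s,\tau}\le C\delta^{(n-8m-18)/10}\norm{f}_{s,\tau}=C\norm{f}_{s,\tau}.
\]
Finally, $\norm{\cU v(t')}_{H^m}\le C\norm{v(t')}_{m,1/\delta}\le C\norm{f}_{s,\tau}$ by \eqref{eq:U} and \eqref{eq:v}, since $\tau\le1/\delta$.
\end{proof}

\end{document}
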